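\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Mor}{\mathit{Mor}}
\newcommand{\Quot}{\mathit{Quot}}
\newcommand{\PP}{{\bf P}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip{\bf #1}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf The Exact Range of the Schubert Calculus for Maps\\ from a Riemann Surface to a Grassmannian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf 0. Introduction.}
Fix a compact Riemann surface $C$ of genus $g$, distinct points $p_1,\dots,p_n\in C$, and $n$ Schubert varieties in general position in the Grassmannian $G=G(r,k)$ of $r$-planes in ${\bf C}^k$. One would like to count the maps $C\to G$ of degree $d$ that take each $p_i$ into the corresponding Schubert variety. Building on \cite{BDW}, Bertram \cite{B1} proved that for special Schubert varieties and $d\gg0$ the answer is a Chern number of the quot scheme, and that for $r=2$ it is given by the formula of Vafa and Intriligator. The formula was established for all $r$ by Siebert and Tian \cite{ST}. Marian and Oprea \cite{MO} then showed that it computes a virtual intersection number in every degree.

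\medskip

In genus zero these numbers always count maps \cite{B2}. In positive genus they need not, and the general results known to us are asymptotic. For $d\gg0$ the quot scheme is irreducible of the expected dimension \cite{BDW,PR} and normal \cite{GS}, and the formula is enumerative for special Schubert varieties (\cite{B1}, see also \cite{MS}) and for points \cite{LP}. Precise ranges are known for the irreducibility of the space of maps from an elliptic curve (\cite{Br}, see also \cite{PP}), and for maps from a general curve to projective space \cite{FL,L}.

\medskip

In this paper we replace ``$d\gg0$'' by a necessary and sufficient condition. Put $s=k-r$. By duality we may assume that $r\le s$. Suppose that $g\ge1$ and $r\ge2$, and set
$$d_0=sg+r-1.$$
We show first that, on {\it every} curve of genus $g$, the quot scheme has the expected dimension if and only if $d\ge d_0$. It is reduced and reducible for $d=d_0$, and irreducible and normal for $d>d_0$ (Theorem 1.4).

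Our main result (Theorem 2.1) allows arbitrary Schubert varieties. On every curve of genus $g$, the Vafa--Intriligator formula counts the solutions of all Schubert problems of degree $d$ whose partitions have hook length at most $h$ if and only if
$$d\ge d_0\qquad\mbox{and}\qquad (k-h)\,d>rsg.$$
In particular, the exact range for Bertram's theorem is $d\ge d_0$, and the exact range for unrestricted Schubert conditions is $d>g\dim G$. Neither depends on the curve.

Point conditions, which define the Tevelev degrees of \cite{BP,LP}, behave better than their hook length suggests. For $k\ge4r-2$ and $g\ge r$ we find their exact range as well, again on every curve. For $k<4r-2$ we fall just short of this: we locate the range valid for all curves to within eight values of $n$ (Theorem 4.1).

\medskip

The proofs rest on one dimension estimate. We stratify the space of maps by the quotient of $f^*S^*$ that carries its first cohomology, and bound the moduli of this quotient by the method of Clifford and Martens. This is done in \S1. In \S2 the estimate is fed into Bertram's analysis of the boundary of the quot scheme, and in \S3 we show that the resulting bounds cannot be improved. Point conditions are the subject of \S4.

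\bigskip

{\bf 1. The Dimension of the Space of Maps.}
Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge1$ with canonical bundle $K$, and $V={\bf C}^k$. Let $\Quot_d$ be the scheme of subsheaves $E\subset V\otimes\Oh_C$ of rank $r$ and degree $-d\le 0$. The subbundles form the open subscheme $\Mor_d=\Mor_d(C,G)$, whose complement we call the boundary. The expected dimension is
$$\nu_d=kd-rs(g-1).$$
Locally $\Quot_d$ is cut out of a smooth variety by equations whose number is the dimension of that variety minus $\nu_d$ (\cite{HL}, \S2.2). So every component has dimension at least $\nu_d$, and $\Quot_d$ is a local complete intersection if it has dimension $\nu_d$.

Pulling back the universal sequence by a map $f:C\to G$ gives
$$0\to F^*\to V\otimes\Oh_C\to R\to0,$$
where $F$ and $R$ are globally generated of degree $d$ and ranks $r$ and $s$. We call $f$ {\it unobstructed} if $H^1(F\otimes R)=0$. This is an open condition, and it makes $\Mor_d$ smooth of dimension $\nu_d$ at $f$. It holds if $H^1(F)=0$, since $F\otimes R$ is a quotient of $F\otimes V$.

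We use the standard facts that the stack of coherent sheaves on $C$ of given rank $\rho$ and given degree is smooth and irreducible of dimension $\rho^2(g-1)$, and that the stack of extensions $0\to A\to B\to A'\to0$ is smooth over the stack of pairs $(A,A')$, with irreducible fibres of dimension $-\chi(A',A)$ (see \cite{Hf}).

\head{Definition:} A vector bundle $I$ is {\it totally special} if $I$ and $K\otimes I^*$ are both generically generated by their sections. Its {\it type} $(\alpha,w,c)$ is defined by
$$\mbox{rk}\,I=\alpha,\qquad h^0(I)=\alpha+w,\qquad \deg I=2w+c.$$
By Riemann--Roch, $h^1(I)=\alpha g-w-c$. Let ${\mathcal B}(\alpha,w,c)$ be the reduced, locally closed substack of totally special bundles of this type.

\medskip

The next lemma is the theorem of Clifford together with that of Martens (\cite{ACGH}, Chapters III and IV), for bundles of any rank. The lower bound for multiplication of sections in its proof goes back to Re \cite{R}, and bounds of Martens type for stable bundles appear in \cite{ABH}. We prove the version that we need.

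\head{Lemma 1.1:} {\it A totally special bundle has $w\ge0$ and $c\ge0$, and
$$\dim{\mathcal B}(\alpha,w,c)\le\alpha c-\alpha^2.$$}

\pf{Proof:} Clearly $w\ge0$. Choose a general point $p$, a coordinate $t$ centred at $p$, and local trivializations. Let $U_\ell\subset I_p$ be the space of coefficients of $t^\ell$ in those sections of $I$ that vanish to order at least $\ell$ at $p$. Then $U_0=I_p$ and $\sum\dim U_\ell=h^0(I)$. Also $U_{\ell+1}\subset U_\ell$. Indeed, since $p$ is general, a section $t^{\ell+1}v+\cdots$ lies in a holomorphic family of global sections $(t-z)^{\ell+1}v(z)+\cdots$, and the $z$-derivative of this family at $z=0$ is a global section $-(\ell+1)t^\ell v+\cdots$.

So there are a basis $a_1,\dots,a_\alpha$ of $I_p$ and integers $x_i\ge1$ with sum $h^0(I)$ such that $U_\ell$ is spanned by the $a_i$ with $\ell<x_i$. In the same way $K\otimes I^*$ gives a basis $b_j$ of $I_p^*$ and integers $y_j\ge1$ with sum $h^1(I)$.

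After renumbering the $b_j$, we have $\langle a_i,b_i\rangle\ne0$ for all $i$. Pairing sections then gives a holomorphic differential vanishing to order exactly $x_i+y_i-2$ at $p$. As $p$ is not a Weierstrass point, $x_i+y_i\le g+1$. Summing over $i$ gives $h^0(I)+h^1(I)\le\alpha(g+1)$, which says that $c\ge0$.

Next consider the Petri map
$$H^0(I)\otimes H^0(K\otimes I^*)\to H^0(K\otimes I\otimes I^*).$$
Its image contains a section with leading term $t^\ell a_i\otimes b_j$ whenever $0\le\ell\le x_i+y_j-2$. So its rank is at least
$$\sum_{i,j}(x_i+y_j-1)=\alpha\,(h^0(I)+h^1(I)-\alpha)=\alpha^2g-\alpha c.$$
All sections of $I$ extend along any first-order deformation tangent to ${\mathcal B}(\alpha,w,c)$, so such a deformation annihilates the image of the Petri map. Thus ${\mathcal B}(\alpha,w,c)$ has codimension at least $\alpha^2g-\alpha c$ in a smooth stack of dimension $\alpha^2(g-1)$. \eop

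\bigskip

Given $f\in\Mor_d$, saturate the subsheaf of $K\otimes F^*$ generated by global sections, and write the result as $K\otimes I^*$. Dualizing, we obtain a sequence of bundles
$$0\to F'\to F\to I\to0,\qquad h^1(F)=h^1(I).$$
The bundle $I$ is globally generated, hence totally special. Let $M_d(\alpha,w,c)$ be the set of maps for which $I$ has type $(\alpha,w,c)$. These sets are constructible and finite in number. The set $M_d(0,0,0)$ is the open locus where $H^1(F)=0$.

\head{Proposition 1.2:} {\it For any $r,s\ge1$,
$$\dim M_d(\alpha,w,c)\le\nu_d+\alpha(sg+r-\alpha-d)-(s-r)w-(s-\alpha)c.$$
If $M_d(0,0,0)$ is nonempty, it is smooth and irreducible.}

\pf{Proof:} Let $\delta=2w+c$. Consider the stack of extensions of $I\in{\mathcal B}(\alpha,w,c)$ by a bundle $F'$ of rank $r-\alpha$ and degree $d-\delta$. Since
$$-\chi(I,F')=r\delta-\alpha d+\alpha(r-\alpha)(g-1),$$
Lemma 1.1 shows that this stack has dimension at most
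$$\alpha c-\alpha^2+r\delta-\alpha d+r(r-\alpha)(g-1).$$
The condition $h^1(F)=h^1(I)$ defines an open substack. Over it, the spaces $\mbox{Hom}(V^*,H^0(F))$ form a vector bundle of rank
$$k\,(d-r(g-1)+\alpha g-w-c).$$
The homomorphisms that generate $F$ form an open subset of this bundle. They have no automorphisms, and they parametrize $M_d(\alpha,w,c)$ bijectively. Adding the last two displayed numbers gives the bound. For $\alpha=0$, the description exhibits $M_d(0,0,0)$ as an open part of a vector bundle over a smooth irreducible stack. \eop

\head{Lemma 1.3:} {\it If $m\ge1$ and $d\ge mg+1$, there is a map $C\to\PP^m$ of degree $d$ under which the universal quotient bundle pulls back to a bundle $R$ with $H^1(R)=0$.}

\pf{Proof:} Take general effective divisors $D_0,D_1,\dots,D_m$ of degrees $d-mg,g,\dots,g$. For $i\ge1$ the system $|D_0+D_i|$ is general of degree at least $g+1$, so it has no base points. Hence there is a function $u_i$ with polar divisor $D_0+D_i$. The map $[1:u_1:\dots:u_m]$ has degree $d$, and $H^1(R)$ is dual to the space of relations $\omega_0+\sum u_i\omega_i=0$ with $\omega_i\in H^0(K)$. In such a relation $\omega_i$ vanishes on $D_i$ for each $i\ge1$, so all the $\omega_i$ are zero. \eop

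\bigskip

From now on $2\le r\le s$, and $d_0=sg+r-1$.

If $A\subset V$ is a subspace of dimension $\alpha<r$, a map $C\to G(r-\alpha,V/A)$ determines a map to $G$, which we call the {\it cone} over it with vertex $A$. Forming a cone adds $\Oh^\alpha$ to $F$ and leaves $R$ unchanged. Cones account for the value of $d_0$.

\head{Theorem 1.4:} {\it Let $C$ be any smooth curve of genus $g\ge1$.

(a) If $d\ge d_0$, then $\Quot_d$ is a reduced local complete intersection of dimension $\nu_d$, and the unobstructed maps are dense in it.

(b) If $d>d_0$, then $\Quot_d$ is irreducible and normal. If $d=d_0$, it is reducible.

(c) If $d<d_0$, then $\dim\Quot_d>\nu_d$, and $\Mor_d$ is either empty or of dimension greater than $\nu_d$.

The same holds for the quot scheme of subsheaves of rank $s$.}

\pf{Proof:} We treat in turn the cones, the obstructed maps and the boundary.

\pf{Step 1: Cones.} If $d\ge rg+1$, Lemma 1.3 provides a bundle of rank $r$ and degree $d$ with $H^1=0$ that is generated by $r+1\le k$ sections. So $M_d(0,0,0)\ne\emptyset$. This applies when $d\ge d_0$.

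Likewise, if $d\ge(r-1)g+1$, there are maps to $G(r-1,k-1)$ whose bundle $F'$ has $H^1(F')=0$. The cone over such a map has type $(1,0,0)$. It determines its vertex, because $H^0(F'^*)=0$. These cones therefore form a family of dimension
\begin{equation}\label{cones}
(k-1)+(k-1)d-(r-1)s(g-1)=\nu_d+d_0-d.
\end{equation}

Suppose that $d\ge d_0$. Proposition 1.2, applied to $G(r-1,k-1)$, shows that all strata with $\alpha\ge1$ have less than the expected dimension. So $\Mor_d(C,G(r-1,k-1))$ is irreducible, and its general point has $H^1(F')=0$. As $d\ge sg+1$, Lemma 1.3 gives a map to $\PP^s$ with $H^1(R)=0$, and hence a map to $G(r-1,k-1)$ with the same property. So a general map to $G(r-1,k-1)$ has $H^1(F')=H^1(R)=0$, and its cone has $H^1((\Oh\oplus F')\otimes R)=0$. Thus {\it $M_d(1,0,0)$ contains an unobstructed map.}

We can now prove (c). Let $d<d_0$. If $d>sg$, use (\ref{cones}). If $d=0$, then $\Mor_0=G$ has dimension $rs>\nu_0$. If $0<d\le sg$ and $\Mor_d\ne\emptyset$, then $\det F$ is a globally generated line bundle of degree $d$, so $\Mor_d(C,\PP^s)\ne\emptyset$. The cones over these maps have a vertex of dimension $r-1$, which they determine. They form a family of dimension at least
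$$(r-1)(s+1)+(s+1)d-s(g-1)=\nu_d+(r-1)(sg+1-d)>\nu_d.$$
Finally, if $\Mor_d$ is empty then $d\le g$, since $C$ has a base point free pencil of every degree greater than $g$. In that case the subsheaves of constant subbundles form a family of dimension at least $rs+rd$, which exceeds $\nu_d$ because $d<rg$.

\pf{Step 2: For $d\ge d_0$, the obstructed maps form a set of dimension less than $\nu_d-(d-d_0)$.}
Obstructed maps have $\alpha\ge1$. Proposition 1.2 reads
\begin{equation}\label{strata}
\dim M_d(\alpha,w,c)\le\nu_d-\alpha(d-d_0)-\alpha(\alpha-1)-(s-r)w-(s-\alpha)c.
\end{equation}
Suppose that $Z$ is a component of the obstructed locus of dimension at least $\nu_d-(d-d_0)$, and let $f$ be general in $Z$. By (\ref{strata}), $f$ has type $(1,w,0)$, where $w=0$ unless $r=s$.

By the equality case of Clifford's theorem, $I$ is $\Oh$, $K$, or a power of a hyperelliptic pencil, so it is determined by $w$. The proof of Proposition 1.2 then shows that $M_d(1,w,0)$ is irreducible. Comparing dimensions, $f$ is a general point of it. In particular $F'$ is a general bundle, and $V^*\to H^0(F)$ is a general linear map. By Step 1, $w\ne0$. Hence $r=s$.

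Duality now interchanges $F$ and $R$, so the same reasoning applies to $R$. Its totally special quotient $J$ has type $(1,w',0)$ with $w'>0$. By symmetry we may assume that $w\le w'$.

Since $f$ is obstructed, there is a nonzero map $R\to K\otimes F^*$. Its image is globally generated, so it lies in $K\otimes I^*$. The transposed map $I\to K\otimes R^*$ lands in $K\otimes J^*$ for the same reason. Thus $H^0(K\otimes I^*\otimes J^*)\ne0$, and $0<2w\le w+w'\le g-1$. So $I$ is neither $\Oh$ nor $K$. It follows that there is a double cover $\pi:C\to\PP^1$ with $I=H^w$, where $H=\pi^*\Oh(1)$. Put $j=g-1-w$, so that $K\otimes I^*=H^j$. The map $R\to H^j$ is a nonzero element of the kernel of
\begin{equation}\label{petri}
V^*\otimes H^0(H^j)\to H^0(F\otimes H^j).
\end{equation}

We show that (\ref{petri}) is injective. We have
$$\chi(F'\otimes H^{-1})=d-2w-(r-1)(g+1)\ge g-2w>0,$$
and $F'$ is general, so $H^1(F'\otimes H^{-1})=0$. Hence $\pi_*F'$ is a sum of $k-2$ line bundles of nonnegative degree. Also $\pi_*I=\Oh(w)\oplus\Oh(w-g-1)$. Let $P\subset\pi_*F$ be the preimage of $\Oh(w)$. It is globally generated of rank $k-1$, with $H^0(P)=H^0(F)$ and
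$$\deg P=h^0(F)-(k-1)=(d-d_0)+(g-w)>j.$$
The general map $V^*\otimes\Oh_{\PP^1}\to P$ is surjective, so its kernel is a line bundle of degree less than $-j$. Since $H^0(C,H^j)=H^0(\PP^1,\Oh(j))$, the map (\ref{petri}) is injective. This contradiction completes Step 2.

\pf{Step 3: The boundary.} Let $d\ge d_0$ and $m\ge1$. The subsheaves of rank $\rho\in\{r,s\}$ that have colength $m$ in their saturation are fibred over $\Mor_{d-m}$, with fibres of dimension $\rho m\le sm$. By Proposition 1.2, they form a set of dimension at most
$$\nu_d-rm+\max_{0\le\alpha\le r}\alpha\,(m+1-\alpha-(d-d_0)).$$
For $\alpha\ne1$ this is at most $\nu_d-r$, and for $\alpha=1$ it is at most $\nu_d-1-(d-d_0)$.

So the boundary and the obstructed locus have dimension less than $\nu_d$, and less than $\nu_d-1$ if $d>d_0$. This gives (a), since a generically smooth local complete intersection is reduced. For $d>d_0$, normality follows from Serre's criterion, and (\ref{strata}) shows that the irreducible set $M_d(0,0,0)$ is dense. For $d=d_0$, the family (\ref{cones}) has dimension $\nu_d$ and misses the nonempty open set $M_d(0,0,0)$, so $\Quot_d$ is reducible. \eop

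\bigskip

{\bf 2. Counting Maps.}
Let $\lambda$ be a partition with at most $r$ rows and $s$ columns. Together with a complete flag $V_\bullet$ in $V$, it defines the Schubert variety
$$\Omega_\lambda=\{\Lambda\in G:\ \dim(\Lambda\cap V_{s+j-\lambda_j})\ge j\ \mbox{ for } 1\le j\le r\}$$
of codimension $|\lambda|$. Its class is the Schur polynomial $P_\lambda(X_1,\dots,X_r)$ evaluated at $X_i=c_i(S^*)$, where $S$ is the universal subbundle. The {\it hook length} $h(\lambda)$ is the number of boxes lying in the first row or the first column of $\lambda$, so $h(\lambda)\le k-1$.

A {\it Schubert problem of degree $d$} consists of distinct points $p_1,\dots,p_n\in C$ and partitions $\lambda_1,\dots,\lambda_n$ with $\sum|\lambda_i|=\nu_d$. Its {\it solutions} are the maps $f\in\Mor_d$ with $f(p_i)\in\Omega_{\lambda_i}$ for all $i$, where the $n$ flags are chosen generally.

Let ${\mathcal E}_p$ be the restriction of the universal subsheaf to $\{p\}\times\Quot_d$. For a polynomial $P$ of weighted degree $\nu_d$, the Gromov invariant $N_d(P,g)$ is the integral of $P(c_1({\mathcal E}_p^*),\dots,c_r({\mathcal E}_p^*))$ over the virtual class of $\Quot_d$. This class is the fundamental class when $\dim\Quot_d=\nu_d$. By Theorem 3 of \cite{MO}, the invariant is given in every degree by the Vafa--Intriligator formula:
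\begin{equation}\label{VI}
N_d(P,g)=(-1)^{d(r-1)}\sum_\zeta P(\zeta)\left(\frac{\prod_ik\zeta_i^{k-1}}{\prod_{i\ne j}(\zeta_i-\zeta_j)}\right)^{g-1}.
\end{equation}
Here $\zeta$ runs over the sets of $r$ distinct $k$th roots of unity, and $P(\zeta)$ is the value of $P$ on the elementary symmetric functions of $\zeta$.

\head{Definition:} A Schubert problem is {\it enumerative} if the number of its solutions is finite and equal to $N_d(\prod P_{\lambda_i},g)$.

\head{Theorem 2.1:} {\it Let $C$ be any smooth curve of genus $g\ge1$. Suppose that $2\le r\le s$, $1\le h\le k-1$, $d\ge0$ and $\nu_d\ge0$. The following are equivalent.

(i) Every Schubert problem of degree $d$ on $C$ with all $h(\lambda_i)\le h$ is enumerative.

(ii) $d\ge sg+r-1$ and $(k-h)d>rsg$.

\noindent When they hold, every solution is unobstructed and is a transverse point of intersection.}

\medskip

Here we prove that (ii) implies (i) and the last assertion. The converse is in \S3. Following \cite{B1,B2}, extend the condition $f(p)\in\Omega_\lambda$ to the closed subscheme of $\Quot_d$ where
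\begin{equation}\label{deg}
\dim\ker(E_p\to V/V_{s+j-\lambda_j})\ge j\quad\mbox{for }1\le j\le r.
\end{equation}
Let ${\mathcal Z}\subset\Quot_d$ be the intersection of these $n$ subschemes. The solutions are the points of ${\mathcal Z}\cap\Mor_d$.

\head{Lemma 2.2:} {\it Let $d\ge d_0$. Then the solutions are finite in number, unobstructed and transverse. If ${\mathcal Z}$ is finite, their number is at most $N_d(\prod P_{\lambda_i},g)$, with equality if and only if ${\mathcal Z}$ misses the boundary.}

\pf{Proof:} The first statement follows from Theorem 1.4(a) and Kleiman's theorem \cite{Kl}, applied to the evaluation map $\Mor_d\to G^n$. For the second, the Kempf--Laksov formula represents the Chern number by a zero-cycle supported on ${\mathcal Z}$. When ${\mathcal Z}$ is finite, each of its points has positive multiplicity in this cycle, and transverse points have multiplicity one (\cite{F}, \S14.3 and \S7.1). \eop

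\bigskip

Write $\lambda^{(m)}$ for the partition obtained by deleting the first $m$ rows and the first $m$ columns of $\lambda$. Then $|\lambda|-|\lambda^{(m)}|\le m\,h(\lambda)$.

Let $E\in{\mathcal Z}$, and suppose that $E$ has colength $m$ in its saturation $\bar E$. Then $\bar E$ defines a map $f\in M_{d-m}(\alpha,w,c)$ for some type $(\alpha,w,c)$. Let $m_i$ be the corank of $E_{p_i}\to\bar E_{p_i}$. Since the points are distinct, $\sum m_i\le m$. Put
$$L=km-\sum_i\left(|\lambda_i|-|\lambda_i^{(m_i)}|\right).$$

\head{Lemma 2.3:} {\it We have $f(p_i)\in\Omega_{\lambda_i^{(m_i)}}$ for all $i$, and
\begin{equation}\label{key}
L\le\alpha(sg+r-\alpha-d+m)-(s-r)w-(s-\alpha)c.
\end{equation}
If equality holds, then only finitely many maps $f$ occur with the given numerical data, and each $f(p_i)$ lies in the open cell of $\Omega_{\lambda_i^{(m_i)}}$.}

\pf{Proof:} Suppose that (\ref{deg}) holds at $p$ and that $E_p\to\bar E_p$ has corank $\mu$. The condition with index $j+\mu$ gives $\dim(f(p)\cap V_{s+j-(\lambda_{j+\mu}-\mu)})\ge j$. These inequalities say that $f(p)\in\Omega_{\lambda^{(\mu)}}$. So $f$ satisfies general Schubert conditions of total codimension $\sum|\lambda_i^{(m_i)}|=\nu_{d-m}+L$. There are finitely many possibilities for the numerical data, so we may apply Kleiman's theorem to all of them at once. Proposition 1.2 gives the result. \eop

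\pf{Proof that (ii) implies (i):} By Lemma 2.2 it is enough to exclude points of ${\mathcal Z}$ with $1\le m\le d$. Such a point has $L\ge(k-h)m$. By (\ref{key}), the affine function
$$\phi(x)=(k-h)x-\alpha(sg+r-\alpha-d+x)$$
then satisfies $\phi(m)\le0$. But $\phi(0)=\alpha(d-d_0)+\alpha(\alpha-1)\ge0$, and
$$\phi(d)=(k-h)d-rsg+(r-\alpha)(sg-\alpha)>0.$$
So $\phi$ is positive on $(0,d]$, a contradiction. \eop

\head{Corollary 2.4:} {\it Let $Y_1,\dots,Y_n\subset G$ be subvarieties whose codimensions add up to $\nu_d$, and let $P_i$ be the combination of the $P_\lambda$ that represents $Y_i$. Suppose either that $d\ge d_0$ and every $Y_i$ has codimension at most $s$, or that $d>rsg$. Then for any distinct points $p_i$, exactly $N_d(\prod P_i,g)$ maps of degree $d$ take each $p_i$ into a general translate of $Y_i$.}

\pf{Proof:} In both cases $d\ge d_0$. Let $\Gamma\subset\Quot_d\times G^n$ be the closure of the graph of the evaluation map. By Kleiman's theorem the number of maps is $\int_\Gamma[Y_1\times\dots\times Y_n]$, which is multilinear in the classes $[Y_i]$. Now apply Theorem 2.1, with $h=s$ in the first case and $h=k-1$ in the second. \eop

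\head{Remark:} The special Schubert varieties of \cite{B1} correspond to single columns. For a Grassmannian with $r>s$, duality turns them into single rows. In either case $h(\lambda)\le s$ in our normalization, so the conclusion of Theorem 1.4 of \cite{B1} holds for $d\ge d_0$. This includes the degree $d_0$, in which the quot scheme is reducible. The formula then counts the maps on all of its components, cones included.

\bigskip

{\bf 3. Below the Bound.}
We need to know that certain Gromov invariants do not vanish. Work in the small quantum cohomology ring of $G$ with $q=1$. The Schubert classes $\sigma_\lambda$ form a basis with nonnegative structure constants, and (\ref{VI}) may be written as
$$N_d(P,g)=\mbox{Tr}\,(P*e^{g-1}),\qquad e=\sum_\lambda\sigma_\lambda*\sigma_{\lambda^\vee},$$
where $\lambda^\vee$ is the complementary partition (see \cite{ST,BP}). The basis can be indexed by the subsets of ${\bf Z}/k$ with $r$ elements. The quantum Pieri rule \cite{B2,Po} then says that $X_r$ rotates a subset by one step, and that $X_1$ sums over all ways of advancing one element by one step into a vacant place. The class of a point is $X_r^s$.

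\head{Lemma 3.1:} {\it If $a,n\ge0$ and $a+nrs=\nu_d$, then $N_d(X_1^aX_r^{sn},g)>0$.}

\pf{Proof:} The point class occurs in $e$. So it is enough to find a nonzero diagonal entry of multiplication by $X_1^aX_r^t$, where $t=s(n+g-1)$ and $a+rt=kd$. Lift subsets to strictly increasing sequences of integers with $x_{i+r}=x_i+k$, and take $x_i=\lfloor ik/r\rfloor$. Put $y_i=x_i+t$ and $z_i=x_{i+d}$. Then $y_i\le z_i$ because $t\le kd/r$, and $\sum_{i=1}^r(z_i-y_i)=a$.

If $y\ne z$, some $i$ has $y_i<z_i$ and $y_{i+1}>y_i+1$. For otherwise $y_i<z_i$ would imply $y_{i+1}=y_i+1<z_{i+1}$, and by induction $y_{i+r}=y_i+r$, which is false. So we may advance $y_i$ by one step. After $a$ such moves we reach $z$, which defines the same subset as $x$. \eop

\head{Proposition 3.2:} {\it Let $d<d_0$ and $\nu_d\ge0$. The problem given by $\nu_d$ Schubert divisors at general points of $C$ is not enumerative. It has either no solutions or infinitely many.}

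\pf{Proof:} If $\Mor_d$ is empty there are no solutions, whereas the Gromov invariant is positive by Lemma 3.1. Otherwise Theorem 1.4(c) gives an irreducible family $Z$ of maps with $\dim Z>\nu_d$. Evaluation at a general point of $C$ is nonconstant on $Z$, and Schubert divisors are ample. So a general divisorial condition at that point cuts out a nonempty subset of dimension $\dim Z-1$. Pass to a component and repeat. After $\nu_d$ steps a family of positive dimension remains. \eop

\head{Proposition 3.3:} {\it Let $d\ge d_0$ and $(k-h)d\le rsg$. There are partitions of hook length at most $h$ for which the number of solutions is strictly less than the Gromov invariant, for every choice of distinct points.}

\pf{Proof:} Write $rsg=\ell_1+\dots+\ell_d$, where $\ell_1\le\dots\le\ell_d\le\ell_1+1$. Then $k-h\le\ell_i\le r$, the second inequality because $d>sg$. For $i\le d$, let $\lambda_i$ be the hook $(s+1-\ell_i,1^{r-1})$, which has $k-\ell_i\le h$ boxes. Add $rs$ further partitions, each equal to $(1)$. The total codimension is $kd-rsg+rs=\nu_d$. By Lemma 2.2 it suffices to show that ${\mathcal Z}$ meets the boundary and is finite.

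For $i\le d$, let $H_i\subset V$ be the hyperplane of the $i$th flag. Choose $\Lambda\in G$ on all the $rs$ Schubert divisors, and choose hyperplanes $\Lambda_i\subset\Lambda$ contained in $H_i$. Let $E\subset\Lambda\otimes\Oh_C$ be the sheaf of sections with value in $\Lambda_i$ at $p_i$ for all $i\le d$. It has degree $-d$. At $p_i$ the map $E_{p_i}\to V$ has a kernel, and its image lies in $H_i$. These two facts give (\ref{deg}) for $j=1$ and for $j\ge2$ respectively. So $E$ is a boundary point of ${\mathcal Z}$.

Now let $E$ be any boundary point of ${\mathcal Z}$, with the notation of Lemma 2.3. All the partitions are hooks, and the first $d$ are strictly larger than the others. Therefore
$$L\ge L_m:=\ell_1+\dots+\ell_m,$$
and equality forces $\bar E/E$ to be a sum of skyscrapers of length one at $m$ of the points $p_1,\dots,p_d$. On the other hand, the right side of (\ref{key}) is at most $L_m$. If $\alpha\le\ell_1$, it is at most $\alpha m\le L_m$. If $\alpha\ge\ell_1+1$, it is at most
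$$\alpha(sg+r-\alpha)-\alpha(d-m)\le rsg-(\ell_1+1)(d-m)\le L_m.$$
So equality holds throughout. By Lemma 2.3 there are finitely many possibilities for $f$. At a point $p_i$ where $E\ne\bar E$, the partition $\lambda_i^{(1)}$ is empty, so $f(p_i)$ lies in the open cell of $G$ and is not contained in $H_i$. Condition (\ref{deg}) with $j=r$ then shows that the image of $E_{p_i}$ is $f(p_i)\cap H_i$. So $E$ is determined by $f$ and the support of $\bar E/E$, and ${\mathcal Z}$ is finite. \eop

\bigskip

These two propositions complete the proof of Theorem 2.1. They also show that the theorem is unchanged if the points $p_i$ in (i) are required to be general.

\bigskip

{\bf 4. Point Conditions.}
Suppose that $n\ge1$ and $kd=rs(n+g-1)$. The {\it point problem} asks for the maps with $f(p_i)=\Lambda_i$, where $\Lambda_1,\dots,\Lambda_n$ are general points of $G$. Its Gromov invariant $N_d(X_r^{sn},g)$ is the virtual Tevelev degree of $G$. Set
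$$\psi(t)=(r-t)^2+t(s-r+t),\qquad \kappa=\min\{\psi(0),\psi(1),\dots,\psi(r)\}.$$

\head{Theorem 4.1:} {\it Let $g\ge1$ and $2\le r\le s$.

(a) Suppose that $k\ge4r-2$. The point problem is enumerative on every curve, for all distinct points, if
\begin{equation}\label{tev}
d>sg+\frac{s(r-1)}{s-r+1}.
\end{equation}
If (\ref{tev}) fails, and $g\ge r$ or $k\ge r^2$, then it is enumerative on no curve and for no choice of points.

(b) For any $k\ge 2r$, the point problem is enumerative on every curve, for all distinct points, if $n\kappa>rs(g+1)+2r(r-1)$. It is not enumerative if $n\kappa\le rs(g-1)$, the curve is hyperelliptic, and no two of the points are conjugate.}

\medskip

Setting $r=1$ in (\ref{tev}) recovers the range found by Farkas and Lian \cite{FL} for projective space.

Here ${\mathcal Z}$ is the quot scheme of subsheaves of rank $r$ and degree $-d$ in the bundle
$$W=\ker\Big(V\otimes\Oh_C\to\bigoplus_i(V/\Lambda_i)\otimes\Oh_{p_i}\Big).$$
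It need not be finite, so we need a substitute for Lemma 2.2. The interpretation of the Gromov invariant as a number of maximal subbundles, which appears in the following proof, is due to Holla \cite{Ho}.

\head{Lemma 4.2:} {\it If ${\mathcal Z}$ meets the boundary, the point problem is not enumerative.}

\pf{Proof:} Let $N=N_d(X_r^{sn},g)$, which is positive by Lemma 3.1. Choose a quasiprojective variety $B$ that is a principal $GL$-bundle over an open substack, containing $W$, of the stack of bundles of rank $k$ and degree $-sn$. (A suitable open subset of a quot scheme will do.) Let $X\to B$ be the relative quot scheme of subsheaves of rank $r$ and degree $-d$. Then $X$ is a principal $GL$-bundle over an open substack of a stack of extensions. So $X$ and $B$ are smooth and irreducible, and $\dim X-\dim B=\nu_d-nrs=0$.

The degree of $X\to B$ is the number of such subsheaves in a general bundle. Tensoring by a line bundle shows that it is unchanged when $(n,d)$ is replaced by $(n+k,d+rs)$. By (\ref{VI}), so is $N$. When $d>rsg$, the proof of Theorem 2.1 shows that the fibre ${\mathcal Z}$ consists of $N$ reduced points, so the proper map $X\to B$ is \'etale along this fibre and has degree $N$. Hence the degree is always $N$.

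The Stein factorization of $X\to B$ is an irreducible finite cover of degree $N$ of the normal variety $B$. Each of its fibres has at most $N$ points, so ${\mathcal Z}$ has at most $N$ connected components. If the solutions are finite in number, each is a connected component of ${\mathcal Z}$, and the boundary accounts for at least one more. \eop

\pf{Proof of Theorem 4.1:} Put $T=rn-d$. The relation $kd=rs(n+g-1)$ gives
\begin{equation}\label{T}
d=s(g-1)+\frac{sT}{r},\qquad r^2n=kT+rs(g-1).
\end{equation}
So (\ref{tev}) is equivalent to $(s-r+1)T>rs$.

Both sufficient conditions imply $d\ge d_0$. This is clear for (\ref{tev}). In (b), the inequality $\kappa\le r^2$ gives $rn>s(g+1)+2r-2$, whence $kd>s(kg+k-2)$ and $d>sg+s-2$. By Lemma 2.2, to prove enumerativity it is enough to exclude boundary points of ${\mathcal Z}$.

\pf{Step 1: Two inequalities.} Let $E$ be a boundary point, with the notation of Lemma 2.3. Now $\dim(f(p_i)\cap\Lambda_i)\ge r-m_i$, and
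$$L=k\Big(m-\sum m_i\Big)+\sum m_i^2>0.$$
So $\alpha\ge1$ by (\ref{key}). Put
$$u_i=\max(\alpha-m_i,0),\qquad U=\sum u_i,\qquad Y=\alpha(k-\alpha)+\sum u_i(\alpha-u_i).$$
Then $\alpha m-L\le\sum m_i(\alpha-m_i)\le\sum u_i(\alpha-u_i)$. With (\ref{T}), this turns (\ref{key}) into
\begin{equation}\label{A}
\frac{\alpha sT}{r}\le Y-(s-r)w-(s-\alpha)c.
\end{equation}

The subbundle $I^*\subset V\otimes\Oh_C$ defines a map to $G(\alpha,k)$. By Lemma 1.1, the maps of this kind form a family of dimension at most $k(\alpha+w)+\alpha c-\alpha^2$. The plane $I^*_{p_i}\subset f(p_i)$ meets $\Lambda_i$ in dimension at least $u_i$, which is a condition of codimension $u_i(s-\alpha+u_i)$ on $G(\alpha,k)$. Kleiman's theorem therefore gives
\begin{equation}\label{B}
sU\le Y+kw+\alpha c.
\end{equation}

\pf{Step 2: Sufficiency in (a).} We have $Y\le\alpha(k-\alpha)+(\alpha-1)U$. With (\ref{B}), this gives
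$$(s-\alpha+1)Y\le s\alpha(k-\alpha)+(\alpha-1)(kw+\alpha c).$$
Multiply (\ref{A}) by $s-\alpha+1$, substitute, and divide by $s$:
$$(s-\alpha+1)\frac{\alpha T}{r}\le\alpha(k-\alpha)-(s-r-2\alpha+2)w-(s-2\alpha+1)c.$$
Since $s\ge3r-2$ and $\alpha\le r$, we may drop the last two terms. Hence
$$\frac Tr\le\frac{k-\alpha}{s-\alpha+1}\le\frac{s}{s-r+1},$$
contrary to (\ref{tev}).

\pf{Step 3: Sufficiency in (b).} Add $k$ times (\ref{A}) to $s-r$ times (\ref{B}). The terms in $w$ cancel, and $c$ appears on the right with coefficient $s(2\alpha-k)\le0$. Drop this term, divide by $\alpha s$, and put $\tau_i=u_i/\alpha$. Using (\ref{T}), we find
$$\sum_i\big[\,r+(s-r)\tau_i-2\alpha\tau_i(1-\tau_i)\,\big]\le s(g-1)+2(k-\alpha)\le s(g+1)+2(r-1).$$
Each bracket is at least $\kappa/r$. To see this, note that $\psi(t)=r^2+(s-r)t-2t(r-t)$. If $\alpha=r$, the bracket is $\psi(u_i)/r$. If $\alpha<r$, it is at least $r+(s-r)\tau_i-2(r-1)\tau_i(1-\tau_i)$, which is the mean of $\psi(t)/r$ for the binomial distribution with parameters $r$ and $\tau_i$. So $n\kappa\le rs(g+1)+2r(r-1)$, contrary to the hypothesis.

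\pf{Step 4: Failure.} By Lemma 4.2, we need only exhibit a boundary point of ${\mathcal Z}$.

In (a), suppose that $(s-r+1)T\le rs$. If $T\le0$, take any subsheaf of rank $r$ and degree $-d$ in $\Lambda\otimes\Oh(-\sum p_i)$, for any $\Lambda\in G$. Suppose that $T>0$. Then $T\le s$, and either of the hypotheses $g\ge r$ and $k\ge r^2$ gives $n\ge T$ by (\ref{T}). By Pieri's rule, the class $\sigma_{s-r+1}^T$ is nonzero in ordinary cohomology. So some $\Lambda\in G$ meets each of $\Lambda_1,\dots,\Lambda_T$ nontrivially. Take the sections of $\Lambda\otimes\Oh_C$ whose value at $p_i$ lies in a chosen line of $\Lambda\cap\Lambda_i$ for $i\le T$, and is zero for $i>T$. They form a subsheaf of $W$ of degree $T-rn=-d$, which is a boundary point.

In (b), let $\pi:C\to\PP^1$ be the double cover. Choose $t<r$ with $\psi(t)=\kappa$, as we may since $\psi(r-1)\le\psi(r)$. Meeting $\Lambda_i$ in dimension at least $t$ is a Schubert condition of codimension $t(s-r+t)$. Quantum products of Schubert classes never vanish \cite{FW}. So by \cite{B2} there is a map $\PP^1\to G$, of some degree $b$ with $kb\le nt(s-r+t)$, that satisfies these conditions at the distinct points $\pi(p_i)$. Pull back its subbundle to $C$, and take the sections whose value at each $p_i$ lies in a chosen $t$-dimensional subspace of the intersection with $\Lambda_i$. They form a subsheaf of $W$ of degree $-2b-n(r-t)$, which is not saturated in $V\otimes\Oh_C$. Since
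$$k\,(2b+n(r-t))\le n(\kappa+rs)\le kd,$$
it contains a subsheaf of rank $r$ and degree $-d$. This is a boundary point. \eop

\bigskip

If $s\le3r$, then $8\kappa\ge8r^2-(3r-s)^2\ge2rk$. So for $k<4r-2$, the two conditions in (b) leave at most eight values of $n$ undecided. We have not settled these values. Nor have we found the exact range for point conditions on a general curve in this case, where the hyperelliptic examples are not available. The proof of (a) suggests the following.

\head{Question:} On a general pointed curve, is the point problem enumerative whenever no point of ${\mathcal Z}$ has a constant map as its saturation?

\end{document}
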